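\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Minimal length, Hawking temperature and short-range gravitational measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\par\noindent
A minimal length is often described by a Generalized Uncertainty Principle (GUP), which changes the temperature of black holes. Gravitational bounds on the linear GUP parameter $\alpha_0$ have been obtained by guessing a metric that has this temperature. Ali, Khalil and Vagenas found $\alpha_0<1.6\times10^{35}$ in this way, and a later analysis of another metric reached a few times $10^{31}$. In this paper, we replace the guess by an inequality. For every static spherical black hole whose effective stresses obey a stated ordering condition, we prove a sharp lower bound on the $1/r^2$ term of the metric in terms of the shift of the temperature. If the metric has a regular weak-field limit with linear superposition, this term modifies Newton's law between laboratory masses. Published torsion-balance limits then give $|\alpha_0|<7.0\times10^{29}$ for the whole class. We prove a second sharp inequality for metrics whose horizon stays at $2GM$. For the metric of Ali, Khalil and Vagenas, the bound becomes $|\alpha_0|<3.5\times10^{29}$.
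\end{abstract}

\maketitle

\section{Introduction}
\par\noindent
String scattering and thought experiments with black holes suggest that distances cannot be resolved below a minimal length, and that the Heisenberg relation should give way to a Generalized Uncertainty Principle (GUP) \cite{Amati,Maggiore,Kempf}. The version introduced in \cite{ADV09,ADV11} has both a linear and a quadratic term in momentum. In units with $c=\hbar=k_B=1$, it can be written as \cite{AKV}
\begin{equation}
\label{gup}
\Delta x\,\Delta p\geq\frac12\left[1-\alpha\Delta p+4\alpha^2(\Delta p)^2\right],
\end{equation}
where $\alpha=\alpha_0l_p$, the number $\alpha_0$ is to be constrained by experiment, and $l_p=1.616\times10^{-35}\,$m.

Scardigli and Casadio \cite{SC} showed how a GUP can be tested without giving up the equivalence principle. One deforms the Schwarzschild metric so that its surface gravity gives the GUP temperature, and then studies the geodesics. Ali, Khalil and Vagenas \cite{AKV} applied this idea to Eq.~\eqref{gup}, with $g_{tt}=-1/g_{rr}=F$ and
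\begin{equation}
\label{family}
F=\left(1-\frac{2GM}{r}\right)\left[1+\eta\left(\frac{2GM}{r}\right)^n\right].
\end{equation}
They chose $n=2$ by analogy with a braneworld model, which gives
\begin{equation}
\label{akv}
F=\left(1-\frac{2GM}{r}\right)\left(1-\frac{\alpha\,GM}{2\pi r^2}\right).
\end{equation}
Their best bound, from the orbit of Mercury, was $\alpha_0<1.6\times10^{35}$. Hemeda \emph{et al.}\ \cite{Hemeda}, building on \cite{SC,VAA,Okcu}, used instead
\begin{equation}
\label{rn}
F=1-\frac{2GM}{r}+\epsilon\frac{G^2M^2}{r^2}
\end{equation}
and obtained $2.96\times10^{31}$ from a binary pulsar. They define $\alpha=2\alpha_0l_p$, so this is $5.9\times10^{31}$ in the present normalization. It is the strongest bound of this kind on $\alpha_0$ known to us.

Both results depend on the chosen function. The temperature is a single number attached to the horizon, and it cannot determine a metric. Ong \cite{Ong23} has stressed that such bounds carry little weight unless the choice can be justified (see also \cite{Ong26}). Recent proposals address this by adopting particular prescriptions for the metric \cite{Ong25,Ghifari}.

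In this paper, we show that the metric does not have to be determined. Under a condition on the effective stress tensor, a shift of the temperature forces a $1/r^2$ term of a definite minimal size. We allow two arbitrary metric functions and a displaced horizon. For the linear GUP and a regular weak-field limit, this term is proportional to the mass of the source. Its relative effect is therefore of order $\alpha/r$ for any mass, and is best measured in the laboratory. A correction of this form has also been obtained from entropic gravity \cite{AliTawfik}, and table-top experiments have been applied to a different minimal-length model in \cite{tabletop}.

We first recall the GUP temperature. We then prove the inequality for a general metric, and a companion inequality for metrics with a fixed horizon, such as Eq.~\eqref{akv}. Finally, we derive the modified Newton's law and compare it with orbital and torsion-balance measurements.

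\section{Black Hole Temperature from the GUP}
\par\noindent
The usual prescription \cite{Adler,AKV} saturates Eq.~\eqref{gup} with $\Delta p=T$ and $\Delta x=2\pi L$, where $L$ is the size of the black hole. This prescription is heuristic. As in \cite{SC,AKV,Hemeda}, we take it as the definition of the model to be tested. With
\begin{equation}
\Theta\equiv4\pi LT,
\end{equation}
it reads $\Theta=1-\alpha T+4\alpha^2T^2$. On the branch that tends to the Hawking value as $\alpha\to0$,
\begin{equation}
\label{temp}
\Theta=1-\frac{\alpha}{4\pi L}+O\!\left(\frac{\alpha^2}{L^2}\right).
\end{equation}
We require a metric to reproduce only the first-order term.

If the deformation moves the horizon, $L$ could mean either the horizon radius $r_h$ or the Schwarzschild radius $r_s=2GM$ \cite{Ong23}. We allow any value between the two, and write $\Theta_h=4\pi r_hT$ and $\Theta_s=4\pi r_sT$ for the extreme choices.

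\section{General Modified Metric}
\label{sec:general}
\par\noindent
Consider the metric
\begin{equation}
\label{metric}
d\tau^2=A\,dt^2-\frac{dr^2}{F}-r^2d\Omega^2,
\end{equation}
with $A=N^2F$ and $F=1-\mu(r)/r$. We assume that $N>0$ and $\mu$ are twice continuously differentiable for $r\geq r_h$, that $F(r_h)=0$ and $F'(r_h)>0$, and that $F>0$ outside $r_h$. At large distances,
\begin{align}
F&=1-\frac{r_s}{r}+\frac{f_2}{r^2}+o(r^{-2}),\nonumber\\
N&=1+\frac{n_2}{r^2}+o(r^{-2}),
\label{asym}
\end{align}
where $r_s>0$ and the derivatives of the remainders are $o(r^{-3})$. Thus
\begin{equation}
\label{tail}
A=1-\frac{r_s}{r}+\frac{b}{r^2}+o(r^{-2}),\qquad b=f_2+2n_2 .
\end{equation}
The coefficient $b$ is the quantity that will be measured.

We define an effective density $\rho$, radial pressure $p_r$ and transverse pressure $p_\perp$ by dividing the Einstein tensor by $8\pi G$. This involves no assumption about the true field equations. The definitions and the Bianchi identity give
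\begin{gather}
\mu'=8\pi Gr^2\rho,\qquad
\frac{N'}{N}=\frac{4\pi Gr(\rho+p_r)}{F},\label{einstein}\\
p_r'=-(\rho+p_r)\frac{A'}{2A}+\frac{2(p_\perp-p_r)}{r}.\label{bianchi}
\end{gather}
Our condition places the radial tension $-p_r$ between the other two components.

\smallskip\noindent
\textbf{(E)} \emph{For one sign $\sigma=\pm1$, we have $\sigma\rho(r_h)\geq0$ and}
\begin{equation}
\label{E}
\sigma\rho\geq-\sigma p_r\geq\sigma p_\perp\qquad(r\geq r_h).
\end{equation}

\noindent
Both signs are allowed because quantum corrections need not carry positive energy. If $N\equiv1$, as in \cite{SC,AKV,Hemeda}, then $p_r=-\rho$ and (E) follows from $|p_\perp|\leq|\rho|$. Indeed, Eq.~\eqref{bianchi} then gives $|\rho'|\leq4|\rho|/r$, so $\rho$ vanishes either everywhere or nowhere. In particular, (E) holds for every metric with $N\equiv1$ that obeys the dominant energy condition.

Let $r_0=\min(r_h,r_s)$. We shall prove that \emph{every metric satisfying} (E) \emph{obeys}
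\begin{equation}
\label{main}
|b|\geq\frac{r_hr_0}{C}\,|\Theta-1|,
\end{equation}
\emph{where $C=1$ if $N\equiv1$ or $L=r_h$, and $C=2$ otherwise. If $\sigma=+1$, it also obeys}
\begin{equation}
\label{second}
\Theta_s\geq1-\frac{b^2}{r_h^4}.
\end{equation}
Neither inequality requires the deformation to be small.

To begin, define
\begin{equation}
q=-8\pi Gr^4p_r,\qquad s=-16\pi Gr^3(p_r+p_\perp).
\end{equation}
From Eq.~\eqref{einstein},
\begin{equation}
\label{mu}
\mu'=\frac{q}{r^2}+2rF\frac{N'}{N},\qquad
\frac{A'}{A}=\frac{\mu r-q}{r^3F}.
\end{equation}
Equation \eqref{bianchi} becomes $q'=r^3F(N'/N)(A'/A)+s$, and hence
\begin{equation}
\label{key}
(Nq)'=\mu rN'+Ns .
\end{equation}
The combination $Nr^4p_r$ was used for another purpose in the no-short-hair theorem of \cite{Nunez}. The temperature is $T=N_hF'(r_h)/4\pi$, where the subscript $h$ denotes a value at the horizon. By Eq.~\eqref{mu},
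\begin{equation}
\label{visser}
\Theta_h=N_h\left(1-\frac{q_h}{r_h^2}\right),
\end{equation}
which is Visser's formula \cite{Visser}.

Condition (E) says that $\sigma N'$, $\sigma s$ and $\sigma q_h$ are nonnegative. We first check that $\mu>0$ everywhere. On any interval starting at $r_h$ on which $\mu>0$, Eqs.~\eqref{key} and \eqref{mu} give $\sigma q\geq0$ and $\sigma\mu'\geq0$. For $\sigma=+1$ this shows that $\mu$ increases from $\mu(r_h)=r_h$ and never vanishes. For $\sigma=-1$, put $w=N(\mu r-q)$. Equations \eqref{mu} and \eqref{key} give
\begin{equation}
\label{w}
\left(\frac{w}{r}\right)'=\frac{2Nq}{r^2}+2rFN'-\frac{Ns}{r},
\end{equation}
whose terms have different signs, so positivity is not automatic. In this case we include in (E) the requirement
\begin{equation}
\label{posmass}
\mu>0,\quad\text{that is,}\quad F<1\qquad(r\geq r_h).
\end{equation}
It says that the correction does not cancel the entire mass of the black hole, and it holds for any small deformation. Thus, for both signs, $\sigma q\geq0$ and $\mu$ runs monotonically from $r_h$ to $r_s$. In particular, $\mu\geq r_0$.

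Introduce the nonnegative quantities
\begin{equation}
X=N_h|q_h|,\quad Y=\!\int\! r|N'|\,dr,\quad Z=\!\int\! N|s|\,dr,
\end{equation}
where all radial integrals run from $r_h$ to infinity. Equations \eqref{asym} and \eqref{mu} give $q(\infty)=f_2+4n_2=b+2n_2$. Since $\sigma N'\geq0$, we have $\sigma n_2\leq0$, and so $\sigma b\geq\sigma q(\infty)$. Integrating Eq.~\eqref{key}, whose terms all have the sign $\sigma$, we obtain
\begin{equation}
\label{budget}
|b|\geq X+r_0Y+Z .
\end{equation}

Next we bound the two effects that change the temperature. The first is measured at the horizon. From Eq.~\eqref{visser} and $N(\infty)=1$,
\begin{equation}
\label{D}
D\equiv\sigma(1-\Theta_h)=\frac{X}{r_h^2}+\int|N'|\,dr .
\end{equation}
The integral is at most $Y/r_h$, so Eq.~\eqref{budget} gives
\begin{equation}
\label{Dbound}
0\leq D\leq\frac{|b|}{r_hr_0}.
\end{equation}
This is Eq.~\eqref{main} for $L=r_h$. The second effect is the difference between $r_h$ and $r_s$. We insert Eq.~\eqref{mu}, integrate the term $Nq/r^2$ by parts, and use Eq.~\eqref{key}:
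\begin{align}
W&\equiv\int N|\mu'|\,dr\nonumber\\
&=\frac{X}{r_h}+\int\left[(\mu+2rF)|N'|+\frac{N|s|}{r}\right]dr .
\label{W}
\end{align}
Because $\mu+2rF=2r-\mu\leq2r$,
\begin{equation}
\label{Wbound}
W\leq\frac{X+Z}{r_h}+2Y\leq\frac{2|b|}{r_0}.
\end{equation}
If $N\equiv1$, then $Y=0$ and $W\leq|b|/r_0$.

For $\sigma=+1$ we have $r_s\geq r_h$ and $0<\Theta_h\leq N_h\leq N\leq1$. Hence $\Theta_h(r_s-r_h)\leq W$, and
\begin{equation}
-D\leq\Theta-1\leq\Theta_s-\Theta_h\leq\frac{W}{r_h}.
\end{equation}
For $\sigma=-1$ we have $r_s\leq r_h$, $N\geq1$ and $\Theta_h\geq1$. Hence $r_h-r_s\leq W$, and
\begin{equation}
D\geq\Theta-1\geq\frac{r_s}{r_h}-1\geq-\frac{W}{r_h}.
\end{equation}
Together with Eqs.~\eqref{Dbound} and \eqref{Wbound}, these prove Eq.~\eqref{main}.

Finally, let $\sigma=+1$. Then $\mu+2rF\geq r_h$, and Eqs.~\eqref{D} and \eqref{W} give $r_s-r_h\geq W\geq r_hD$. Therefore
\begin{equation}
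\Theta_s=(1-D)\frac{r_s}{r_h}\geq1-D^2 ,
\end{equation}
and Eq.~\eqref{second} follows from Eq.~\eqref{Dbound}.

We make three remarks. First, energy conditions are known to bound the temperature from above \cite{Visser,Heusler}. Equation \eqref{main} bounds its shift in both directions, by a coefficient that can be measured far from the source.

Second, the constants cannot be improved. The metric \eqref{rn} with $0<\epsilon<1$ has $q=b$ and $r_s=r_h+b/r_h$. It saturates Eq.~\eqref{second}, and also Eq.~\eqref{main} with $L=r_h$. To approach $C=2$, take $q_h=s=0$ and let $N'$ be a small positive bump concentrated at a radius $R$. To first order in the bump, $b=r_hR\int N'dr$ and
\begin{equation}
\Theta_s-1=\frac{W}{r_h}-D=\frac{2(R-r_h)}{r_h}\int N'dr .
\end{equation}
Thus $r_h^2(\Theta_s-1)/b=2(1-r_h/R)$, which tends to 2.

Third, the bound on $p_\perp$ in (E) cannot be relaxed. For any $\delta>0$, take $N\equiv1$ and
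\begin{equation}
\label{counter}
\mu=r_s-\frac{\alpha}{4\pi\delta}\left(\frac{r_s}{r}\right)^{1+\delta}.
\end{equation}
Here $\rho$ has one sign and $p_\perp=(1+\delta/2)\rho$. To first order, $r_h=r_s-\alpha/(4\pi\delta)$ and $\Theta_h=1-(1+\delta)\alpha/(4\pi\delta r_s)$, so $\Theta_s=1-\alpha/(4\pi r_s)$. This metric has the GUP temperature, but $b=0$.

\section{Metrics with a Fixed Horizon}
\label{sec:fixed}
\par\noindent
If $r_h=r_s$, then $\int r^2\rho\,dr=0$, so a nonzero $\rho$ must change sign. Metrics such as Eq.~\eqref{akv} therefore need a separate argument. We take $N\equiv1$, keep the ordering \eqref{E}, and drop the requirement on $\rho(r_h)$. What remains is that $\rho-p_\perp$, which is proportional to the Ricci scalar, does not change sign.

Put $x=r_s/r$ and write
\begin{equation}
F=1-x+x\,h(x),\qquad h(0)=h(1)=0,
\end{equation}
with $h$ twice continuously differentiable on $[0,1]$. The two boundary values fix the mass and the horizon. Using dots for derivatives with respect to $x$, we find $b=r_s^2\dot h(0)$, $\Theta=1-\dot h(1)$ and $s=-r_sx^2\ddot h$. Our assumption is thus that $P=-\ddot h$ has one sign. Integration by parts gives
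\begin{equation}
\label{moments}
\Theta-1=\int_0^1\!xP\,dx,\qquad
\frac{b}{r_s^2}=\int_0^1\!(1-x)P\,dx .
\end{equation}
Consequently, \emph{if $\Theta\neq1$, then $b$ is nonzero and has the sign of $\Theta-1$.}

This fixes the exponent in Eq.~\eqref{family}. The values $n=0$ and $n=1$ change the asymptotic value of $F$ and the mass, respectively. For $n\geq2$,
\begin{equation}
P=\eta(n-1)x^{n-3}\left[nx-(n-2)\right],
\end{equation}
which has one sign only for $n=2$. The choice made in \cite{AKV} by analogy is therefore the only one whose Ricci scalar keeps its sign outside the horizon.

We can also bound $b$ when higher powers are added,
\begin{equation}
\label{poly}
F=(1-x)\left(1+\sum_{n=2}^{2k}\eta_nx^n\right).
\end{equation}
Now $P$ is a polynomial of degree at most $2k-2$. Both integrals in Eq.~\eqref{moments} are given exactly by the $k$-point Gauss rule, which holds up to degree $2k-1$ \cite{Szego}. Its weights $w_i$ are positive, and its nodes are $x_i=(1+\xi_i)/2$, where $\xi_1<\dots<\xi_k$ are the zeros of the Legendre polynomial of degree $k$. Since $(1-x)/x$ decreases, for $\Theta\neq1$ we obtain
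\begin{align}
\frac{b}{r_s^2(\Theta-1)}
&=\frac{\sum_iw_i(1-x_i)|P(x_i)|}{\sum_iw_ix_i|P(x_i)|}\nonumber\\
&\geq\frac{1-\xi_k}{1+\xi_k}\equiv\lambda_k .
\label{gauss}
\end{align}
Equality holds for $P\propto\prod_{i<k}(x-x_i)^2$, so the constant is sharp. This use of quadrature is the classical solution of an extremal problem of Chebyshev \cite{Szego}. The first values are $\lambda_1=1$ and $\lambda_2=2-\sqrt3$, while $\lambda_5=0.0492$.

\section{Modified Newton's Law}
\label{sec:newton}
\par\noindent
So far we have considered one black hole at a time. To relate different masses, we write the metric in terms of the two dimensionless ratios $x=2GM/r$ and $y=\alpha/r$, and make two assumptions.

\smallskip\noindent
\textbf{(R)} \emph{Regular weak-field limit.} $A$ and $F$ are smooth functions of $(x,y)$ near the origin. They equal $1$ at $x=0$ and $1-x$ at $y=0$. In addition, $r_h/r_s\to1$ as $\alpha/r_s\to0$.

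\smallskip\noindent
\textbf{(S)} \emph{Superposition.} To first order in the masses, each element of matter produces the part of the metric that is linear in its mass, and these fields add. Free matter follows geodesics.

\smallskip\noindent
The metric \eqref{akv} satisfies (R), and so does Eq.~\eqref{poly} with $\eta_n\propto\alpha/r_s$. Assumption (S) is what is meant by reading a modified Newton's law from the metric, as was done in \cite{AKV}.

By (R), the function $A-1+x$ vanishes on both axes, so it is $xy$ times a smooth function. Hence
\begin{equation}
\label{weak}
A=1-x-\frac{\lambda}{4\pi}xy+O(x^2y,\,xy^2),
\end{equation}
where $\lambda$ is a pure number. Comparison with Eq.~\eqref{tail} gives
\begin{equation}
\label{ell}
b=-2GM\ell,\qquad \ell=\frac{\lambda\alpha_0l_p}{4\pi}.
\end{equation}
We substitute Eqs.~\eqref{temp} and \eqref{ell} into Eq.~\eqref{main}, divide by $|\alpha|r_s$, and let $M\to\infty$. The result is
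\begin{equation}
\label{lambda}
|\lambda|\geq\frac1C\geq\frac12 .
\end{equation}
In the same way, Eq.~\eqref{gauss} gives $\lambda\geq\lambda_k$ for the metrics \eqref{poly}. The metric \eqref{akv} has $\lambda=1$.

Conditions (E) and (R) are compatible with the GUP temperature for either choice of $L$. For $\alpha>0$ and $N\equiv1$, the function $F=1-x+xy/4\pi$ is an example with $L=r_h$, $\sigma=+1$ and $\lambda=-1$. The function $F=1-x-xy(2-x)/4\pi$ is an example with $L=r_s$, $\sigma=-1$ and $\lambda=2$.

The Newtonian potential is the part of $(A-1)/2$ that is linear in $M$. By (S), two point masses have the interaction energy
\begin{equation}
\label{newton}
V=-\frac{Gm_1m_2}{r}\left[1+\frac{\ell}{r}+O\!\left(\frac{\ell^2}{r^2}\right)\right].
\end{equation}
The remainder vanishes identically for Eq.~\eqref{akv}, and for Eq.~\eqref{poly} with $\eta_n\propto\alpha/r_s$.

We never assign a temperature to a laboratory mass, for which $GM\ll|\alpha|$ may hold and Eq.~\eqref{temp} would be meaningless. The number $\lambda$ is constrained using heavy black holes, and (R) makes it the same for all masses.

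\section{Pericenter Precession}
\par\noindent
Consider an orbit with semimajor axis $a$ and eccentricity $e$, and put $u=1/r=(1+e\cos\phi)/[a(1-e^2)]$. A small central perturbation $\delta\Phi$ of the potential adds the term $-(d\,\delta\Phi/du)/[GMa(1-e^2)]$ to the right side of Binet's equation. Its resonant part advances the pericenter in each revolution by
\begin{equation}
\label{advance}
\delta\phi=-\frac{1}{GMe}\int_0^{2\pi}\frac{d\,\delta\Phi}{du}\cos\phi\,d\phi .
\end{equation}
For $\delta\Phi=bu^2/2$, division by the relativistic value $\Delta\phi_{GR}=6\pi GM/[a(1-e^2)]$ gives
\begin{equation}
\label{ratio}
\frac{\delta\phi}{\Delta\phi_{GR}}=-\frac{b}{6G^2M^2}=\frac{\ell}{3GM}.
\end{equation}
For $\lambda=1$ this agrees with \cite{AKV}. The correction to $g_{rr}$ contributes only at higher order in $GM/a$.

The finite size of the source does not weaken this effect. Integrating Eq.~\eqref{newton} over a spherical body gives
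\begin{equation}
\delta\Phi=-GM\ell\sum_{j\geq0}\frac{\langle r'^{2j}\rangle}{2j+1}\,u^{2j+2},
\end{equation}
where the brackets denote a mass-weighted average over the body. Each power $u^{2j+1}$ increases with $\cos\phi$, so all terms contribute to Eq.~\eqref{advance} with the same sign. Keeping only $j=0$ is conservative.

In post-Newtonian notation our metrics have $\gamma_{\rm PPN}=1$ and $b=2(\beta_{\rm PPN}-1)G^2M^2$. Ranging to the MESSENGER spacecraft at Mercury gave $\beta_{\rm PPN}-1=(-2.7\pm3.9)\times10^{-5}$ \cite{Park}. Taking $|\beta_{\rm PPN}-1|<6.6\times10^{-5}$ and $GM_\odot=1477\,$m, we get $|\ell|<0.098\,$m, or
\begin{equation}
|\lambda\alpha_0|<7.6\times10^{34}.
\end{equation}

Equation \eqref{ratio} favors light sources. The perigee advance of the LAGEOS~II satellite agrees with general relativity within an error of $2.5\%$, including systematics \cite{Lucchesi}. With $GM_\oplus=4.435\,$mm, this gives $|\ell|<0.34\,$mm, or
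\begin{equation}
\label{lageos}
|\lambda\alpha_0|<2.6\times10^{32}.
\end{equation}

The metric \eqref{rn}, as matched in \cite{Hemeda}, has $\epsilon\propto\sqrt{\alpha/GM}$ and does not satisfy (R). Equation \eqref{second} shows that this is a general feature. Any metric with $\sigma=+1$, $L=r_s$ and $\alpha>0$ must have, to leading order in a small deformation,
\begin{equation}
\frac{\alpha}{8\pi GM}\leq\frac{b^2}{r_s^4}=\frac{(\beta_{\rm PPN}-1)^2}{4}.
\end{equation}
We can bound these metrics without (R) or (S). We assume only, as in \cite{SC,Hemeda}, that the metric describes the field of the Sun and that $b/r^2$ is the dominant correction at the orbit of Mercury. The measurement above then gives
\begin{equation}
\label{nonregular}
\alpha_0\leq2\pi(\beta_{\rm PPN}-1)^2\,\frac{GM_\odot}{l_p}\lesssim2.5\times10^{30}.
\end{equation}
The numerical gain over \cite{Hemeda} in this case comes from the better measurement. Equation \eqref{second} adds that the metric \eqref{rn} is the least constrained member of the class.

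\section{Torsion Balance Tests}
\par\noindent
Short-range experiments constrain potentials of the form
\begin{equation}
V=-\frac{Gm_1m_2}{r}\left[1+\beta_2\,\frac{1\,\text{mm}}{r}\right]
\end{equation}
by integrating them over the actual test bodies and fitting the measured torques. This is Eq.~\eqref{newton} with $\ell=\beta_2\times1\,$mm, so their limits apply directly. Table~I of \cite{Adelberger} gives two limits at $68\%$ confidence. The Irvine experiments \cite{Spero,Hoskins}, at separations of $2\,$cm and above, give $|\beta_2|<1.3\times10^{-3}$. The E\"ot-Wash experiment \cite{Kapner}, at separations down to $55\,\mu$m, gives $|\beta_2|<4.5\times10^{-4}$.

The second limit is $|\ell|<4.5\times10^{-7}\,$m. By Eq.~\eqref{ell},
\begin{equation}
\label{lab}
|\lambda\alpha_0|<\frac{4\pi\times4.5\times10^{-7}\,\text{m}}{1.616\times10^{-35}\,\text{m}}=3.5\times10^{29}.
\end{equation}
For the metric \eqref{akv}, and for every metric satisfying (E) and (R) with $N\equiv1$ or $L=r_h$, we conclude that
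\begin{equation}
\label{result}
|\alpha_0|<3.5\times10^{29}.
\end{equation}
For a general metric satisfying (E) and (R), Eq.~\eqref{lambda} gives $|\alpha_0|<7.0\times10^{29}$.

When the remainder in Eq.~\eqref{newton} does not vanish, we must check that each experiment lies in the range $|\ell|\ll r$. The measurements can be applied in order of decreasing distance. We start, as in \cite{AKV}, from $|\alpha|\ll GM_\odot$. The bound from Mercury then ensures $|\ell|/r<10^{-7}$ for LAGEOS~II. The bound from LAGEOS~II ensures $|\ell|/r<0.02$ at Irvine, and the Irvine bound ensures $|\ell|/r<0.03$ in the E\"ot-Wash apparatus. A term $\kappa\ell^2/r^2$ in the bracket therefore changes the correction by a fraction less than $0.03|\kappa|$ at every step. We neglect it, which amounts to assuming that the higher coefficients are not anomalously large.

\begin{table}[h]
\caption{Bounds from each measurement. For the metric \eqref{akv}, $\lambda=1$.}
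\label{Table1}
\begin{ruledtabular}
\begin{tabular}{lcc}
Experiment & $|\ell|$ (m) & $|\lambda\alpha_0|$\\
\hline
Mercury & $9.8\times10^{-2}$ & $7.6\times10^{34}$\\
LAGEOS II & $3.4\times10^{-4}$ & $2.6\times10^{32}$\\
Irvine & $1.3\times10^{-6}$ & $1.0\times10^{30}$\\
E\"ot-Wash & $4.5\times10^{-7}$ & $3.5\times10^{29}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Laboratory bounds for each class of metrics, assuming (R) and (S). The last two rows assume a Ricci scalar of one sign.}
\label{Table2}
\begin{ruledtabular}
\begin{tabular}{lcc}
Metrics & $|\lambda|$ at least & Bound on $|\alpha_0|$\\
\hline
Eq.~\eqref{akv} & $1$ & $3.5\times10^{29}$\\
(E), $N\equiv1$ or $L=r_h$ & $1$ & $3.5\times10^{29}$\\
(E), general & $1/2$ & $7.0\times10^{29}$\\
Eq.~\eqref{poly}, $n\leq4$ & $0.267$ & $1.3\times10^{30}$\\
Eq.~\eqref{poly}, $n\leq10$ & $0.049$ & $7.1\times10^{30}$\\
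\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}
\par\noindent
We have shown that, under condition (E), a change in the temperature of a static spherical black hole requires a $1/r^2$ term in its metric, and we have found the sharp lower bound on that term. For metrics with a fixed horizon, a Ricci scalar of one sign also forces such a term, and it selects the exponent $n=2$ adopted in \cite{AKV}. With a regular weak-field limit and superposition, the term becomes a correction to Newton's law that is the same for all masses.

The resulting bounds are collected in Tables \ref{Table1} and \ref{Table2}. Equation \eqref{result} is stronger than the best bound of \cite{AKV}, for the same metric, by a factor of $4.6\times10^5$. It is about two orders of magnitude stronger than the best bound of \cite{Hemeda}. It also holds for a class of metrics containing free functions, which gives a partial answer to the objection raised in \cite{Ong23}. Some condition on the metric is unavoidable, as Eq.~\eqref{counter} shows.

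Much smaller limits on $\alpha_0$, about $10^{10}$ from the Lamb shift \cite{ADV11} and $10^{8}$ from gravitational waves \cite{Das}, follow if the GUP is assumed to deform the Hamiltonian of matter or the propagation of waves. We do not improve those limits. Our bounds concern the case in which the GUP acts through the metric and all bodies follow its geodesics.

\end{document}
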